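# One minimization proves the Bouchard–Temam hedging theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouchard and Temam gave a dual description of the American claims that can be superhedged in a discrete-time market with proportional transaction costs. We prove their theorem in full by minimizing one exponential functional. The minimizer gives a formula for a dual process that is at once adapted, strictly positive and strictly separating. The proof uses no separation theorem, no exhaustion argument and no change of measure.

## 1. The theorem

Let $(\Omega,\mathcal F,P)$ be a probability space with a filtration $(\mathcal F_t)_{t=0}^T$. Relations between random variables hold almost surely. For each $t$, the *solvency cone* $K_t\supset\mathbb R^d_+$ is the closed convex cone generated by countably many $\mathcal F_t$-measurable random vectors $X_t^1,X_t^2,\dots$ in $\mathbb R^d$. Its dual cone is
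$$K_t^*=\{z\in\mathbb R^d:\ z\cdot X_t^n\ge0\text{ for all }n\}.$$
This includes the setting of [BT]. There, in addition, $K_t$ is polyhedral, $\mathbb R^d_+\setminus\{0\}\subset\operatorname{int}K_t$, and $\mathcal F_0$ is trivial.

A *claim* is an adapted $\mathbb R^d$-valued process $\vartheta$. A *portfolio* is an adapted $\mathbb R^d$-valued process $V$ such that
$$V_{t-1}-V_t\in K_t\quad(0\le t\le T),\qquad V_{-1}:=0.$$
It *hedges* $\vartheta$ if $V_t-\vartheta_t\in K_t$ for all $t$. No integrability is required of $V$ or $\vartheta$. The claims that can be hedged form a convex cone $A$, written $A^s(K)$ in [BT]. The no-arbitrage condition is:

**(NA)** Every portfolio with $V_T\in\mathbb R^d_+$ has $V_T=0$.

For a probability $Q\sim P$, let $\mathcal D(Q)$ be the set of adapted, $Q$-integrable, $\mathbb R^d_+$-valued processes $Z$ such that, for all $t$,
$$Z_t\in K_t^*\qquad\text{and}\qquad \bar Z_t:=E^Q\Big[\sum_{s=t}^TZ_s\,\Big|\,\mathcal F_t\Big]\in K_t^*.$$

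**Theorem** (Bouchard–Temam [BT, Theorem 2.1]). *Assume that $A$ is closed in probability and that (NA) holds. Then, for every $Q\sim P$, the set $\mathcal D(Q)$ contains a process with values in $(0,\infty)^d$. Moreover, for every claim $\vartheta$ the following are equivalent.*

*(i) $\vartheta\in A$.*

*(ii) For every $Q\sim P$,*
$$E^Q\sum_{t=0}^TZ_t\cdot\vartheta_t\le0\quad\text{for all }Z\in\mathcal D(Q)\text{ such that each }(Z_t\cdot\vartheta_t)^-\in L^1(Q).\tag{1}$$

*(iii) Condition (1) holds for some $Q\sim P$.*

## 2. Earlier proofs and what is new

Chalasani and Jha [CJ] obtained the duality for one risky asset on a finite tree. Roux and Zastawniak [RZ] gave constructive proofs for several assets on finite probability spaces. There are continuous-time versions in [BC] and [DDK], and a textbook account of the theory in [KSa].

On a general probability space, the simplest proof I know is the separation argument of [BT]. Its difficult half has five parts:

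1. Separate each nonzero nonnegative integrable claim from $A\cap L^1$, using Hahn–Banach and $(L^1)^*=L^\infty$. Then condition the separators to make them adapted.
2. Combine these separators into a strictly positive one by exhaustion. This step is invoked in [BT] but not written out.
3. Apply Hahn–Banach again to an integrable claim outside $A$.
4. Reduce a general claim to an integrable one by a change of measure.
5. Transfer dual processes between equivalent measures by Bayes' rule.

Parts 1 and 2 are the standard proof of the Kreps–Yan theorem [Kr, Y]; see [F, Appendix A.2] for a recent account. Rokhlin [Rk] has a different route to strictly positive functionals, which uses separation and weak\* compactness.

**The contribution of this note is to replace all five parts by one minimization.** Given $\vartheta\notin A$, we minimize
$$e^{-\lambda}+E^Q\sum_{t,i}\exp\frac{\lambda\vartheta_t^i-a_t^i}{1+|\vartheta_t^i|}\qquad\text{over }a\in A,\ \lambda\ge0 .$$
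The two first-order conditions are the two separation inequalities. The resulting dual process is adapted because it is a pointwise function of adapted processes. It is strictly positive because exponentials are positive. The construction works directly for any claim and any $Q$. It needs only completeness of $L^2$, almost everywhere convergent subsequences, Fatou's lemma and dominated convergence.

Several ingredients have precedents. Obtaining a pricing density from a first-order condition is the method of Rogers [Ro]. Coelho [Co] uses it for one period, minimizing over a finite-dimensional space of positions. Step 2 below is the classical parallelogram argument, and Delbaen and Schachermayer [DS, Lemma A1.1] use the exponential in a similar way to obtain limits that may be infinite. The two test claims in Section 4(b) are those of [BT]. What I have not seen elsewhere is the joint minimization over the cone and the multiplier $\lambda$, which gives strict positivity and the hedging duality together.

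Sections 3 and 4 contain the entire proof.

## 3. The minimization

Let $\mu$ be a finite measure, and let $L^0$ be the space of real-valued measurable functions modulo $\mu$-null sets.

**Lemma.** *Let $A\subset L^0$ be a convex cone, closed in $L^0$ under a.e. convergence, with $-L^0_+\subset A$ and $A\cap L^0_+=\{0\}$. For every $\vartheta\in L^0\setminus A$ there is $Z>0$ such that $Z$ and $Z\vartheta$ are integrable and*
$$\int Zb\,d\mu\ \le\ 0\ <\ \int Z\vartheta\,d\mu\qquad\text{for all bounded }b\in A.\tag{2}$$

*Proof.* Any element of $L^0$ lying below an element of $A$ belongs to $A$. Put $w=1/(1+|\vartheta|)$ and
$$F(a,\lambda)=e^{-\lambda}+\int e^{w(\lambda\vartheta-a)}\,d\mu\qquad(a\in A,\ \lambda\ge0).$$
Let $m=\inf F\le F(0,0)<\infty$. Choose $(a_n,\lambda_n)$ with finite values $F_n:=F(a_n,\lambda_n)\to m$. We pass to subsequences freely.

*Step 1: $\lambda_n$ converges.* Suppose that $\lambda_n\to\infty$ along a subsequence. Since $x^+\le e^x$,
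$$\int w\,(\vartheta-a_n/\lambda_n)^+\,d\mu\le F_n/\lambda_n\to0 .$$
A subsequence of the functions $\min(\vartheta,a_n/\lambda_n)\in A$ then tends to $\vartheta$ a.e., contradicting $\vartheta\notin A$. So we may assume $\lambda_n\to\lambda<\infty$.

*Step 2: $a_n$ converges.* Put $u_n=e^{w(\lambda_n\vartheta-a_n)/2}$. Expanding the square and using the convexity of $e^{-\lambda}$ gives
$$\int(u_n-u_k)^2\,d\mu\le F_n+F_k-2F\Big(\frac{a_n+a_k}2,\frac{\lambda_n+\lambda_k}2\Big)\le F_n+F_k-2m .$$
Thus $(u_n)$ is Cauchy in $L^2$, and we may assume that it converges a.e. to a limit in $[0,\infty)$. Taking logarithms, $a_n$ converges a.e. to a function $a$ with values in $(-\infty,+\infty]$.

*Step 3: the limit is a minimizer.* For $j\ge1$ we have $\min(1,a_n/j)\in A$. Letting $n\to\infty$ and then $j\to\infty$ gives $\mathbf 1_{\{a=\infty\}}\in A\cap L^0_+=\{0\}$. Hence $a$ is finite, and so $a\in A$. By Fatou's lemma, $F(a,\lambda)=m$.

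*Step 4: differentiate.* Define
$$Z=w\,e^{w(\lambda\vartheta-a)}>0 .$$
Then $\int(1+|\vartheta|)Z\,d\mu\le m<\infty$. Let $b\in A$ be bounded. Since $wb$ and $w\vartheta$ are bounded, dominated convergence allows differentiation under the integral. Minimality gives
$$0\le\frac{d}{d\varepsilon}\Big|_{0+}F(a+\varepsilon b,\lambda)=-\int Zb\,d\mu,\qquad
0\le\frac{d}{d\varepsilon}\Big|_{0+}F(a,\lambda+\varepsilon)=\int Z\vartheta\,d\mu-e^{-\lambda}.$$
This proves (2). ∎

## 4. Proof of the theorem

Fix any $Q\sim P$ and write $E=E^Q$. Take the disjoint union of $d$ copies of each of the spaces $(\Omega,\mathcal F_t,Q)$, $0\le t\le T$, and call its measure $\mu$. Then $L^0(\mu)$ is exactly the space of claims, and $\int Zb\,d\mu=E\sum_tZ_t\cdot b_t$.

**(a) The Lemma applies.** The cone $A$ is closed by assumption. It contains $-L^0_+$ because $V=0$ hedges every nonpositive claim.

Suppose that $V$ hedges a claim $a\ge0$, and fix $t$. Then
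$$V_{t-1}-a_t=(V_{t-1}-V_t)+(V_t-a_t)\in K_t .$$
So following $V$ before time $t$ and holding $a_t$ from time $t$ on is a portfolio. By (NA), $a_t=0$. Thus $A\cap L^0_+=\{0\}$.

**(b) Existence, and (iii) ⇒ (i).** Let $\vartheta\notin A$, and take $Z$ from the Lemma. We check that $Z\in\mathcal D(Q)$.

For $B\in\mathcal F_t$ put $\eta=\mathbf 1_BX_t^n/(1+|X_t^n|)\in K_t$. The bounded claims
$$s\mapsto-\eta\,\mathbf 1_{\{s=t\}}\qquad\text{and}\qquad s\mapsto-\eta\,\mathbf 1_{\{s\ge t\}}$$
lie in $A$: the first is hedged by $0$, and the second by itself. By (2), $E[Z_t\cdot\eta]\ge0$ and $E[\bar Z_t\cdot\eta]\ge0$. Since $B$ and $n$ are arbitrary, $Z_t$ and $\bar Z_t$ lie in $K_t^*$.

So for every $\vartheta\notin A$ and every $Q\sim P$, some $(0,\infty)^d$-valued $Z\in\mathcal D(Q)$ violates (1). This proves (iii) ⇒ (i). It also proves the existence statement, because the constant claim $(1,\dots,1)$ is not in $A$, by (a).

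**(c) (i) ⇒ (ii).** Let $V$ hedge $\vartheta$, and let $Z$ be as in (1). The negative parts of the $Z_s\cdot\vartheta_s$ are integrable, so
$$R_t=E\Big[\sum_{s=t}^TZ_s\cdot\vartheta_s\,\Big|\,\mathcal F_t\Big]$$
is well defined in $(-\infty,\infty]$. Set $R_{T+1}=0$ and $\bar Z_{T+1}=0$.

We show by backward induction that $R_t\le\bar Z_t\cdot V_{t-1}$. This is trivial for $t=T+1$. If it holds for $t+1$, then
$$R_t=Z_t\cdot\vartheta_t+E[R_{t+1}|\mathcal F_t]\ \le\ Z_t\cdot V_t+E[\bar Z_{t+1}|\mathcal F_t]\cdot V_t\ =\ \bar Z_t\cdot V_t\ \le\ \bar Z_t\cdot V_{t-1}.$$
The first inequality uses $Z_t\in K_t^*$, and the second uses $\bar Z_t\in K_t^*$. The factor $V_t$ is taken out of the conditional expectation on each of the $\mathcal F_t$-measurable sets $\{|V_t|\le k\}$, so it need not be integrable. At $t=0$ we get $R_0\le0$, which gives (1).

Finally, (ii) ⇒ (iii) is trivial. ∎

## 5. Remarks

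**Initial endowments.** An endowment $x\in\mathbb R^d$ suffices to hedge $\vartheta$ exactly when $\vartheta-x\in A$. Suppose $\mathcal F_0$ is trivial. By the theorem, this holds exactly when $E^P\sum_tZ_t\cdot\vartheta_t\le\bar Z_0\cdot x$ for all $Z\in\mathcal D(P)$ with each $(Z_t\cdot\vartheta_t)^-$ integrable. This is [BT, Corollary 2.1].

**Two by-products.** By (b), it suffices to test (1) on strictly positive $Z$ for which all the products $Z_t^i\vartheta_t^i$ are integrable. Also, (NA) was used only to obtain $A\cap L^0_+=\{0\}$. By (c), that condition is necessary for a strictly positive $Z\in\mathcal D(Q)$ to exist.

**Bounded dual processes.** The theorem asks only for integrable $Z$, but an auxiliary proposition of [BT] gives a bounded one. To obtain this too, replace the exponential under the integral in $F$ by $\varphi(x)=\log(1+e^x)\ge x^+$, the potential used in [Co]. With $\delta=\arctan e^{x/2}-\arctan e^{y/2}$,
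$$\varphi(x)+\varphi(y)-2\varphi\big(\tfrac{x+y}2\big)=\log(1+\tan^2\delta)\ge\delta^2 .$$
Step 2 now shows that $(\arctan u_n)$ is Cauchy in $L^2$. So a subsequence of $(u_n)$ converges a.e., and its limit is finite by Fatou's lemma applied to $\log(1+u_n^2)$. The other steps go through as before and give $Z=w\,\varphi'(w(\lambda\vartheta-a))$, with $0<Z<1$ and $|Z\vartheta|\le1$.

## Appendix. The closedness criterion

Closedness of $A$ is a hypothesis of the theorem, so nothing above depends on this appendix. For completeness we also prove the sufficient condition for it in [BT, Proposition 2.1]. In place of the iterated elimination of coordinates used there, we use Schachermayer's orthogonalization [S] and one random subsequence in the manner of Kabanov and Stricker [KSt].

**Proposition.** *Suppose that every adapted process $\xi$ with $\xi_t\in-K_t$ for all $t$ and $\sum_t\xi_t=0$ satisfies $\xi_t\in K_t$ for all $t$. Then $A$ is closed in probability.*

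*Proof.* Let $C_t$ be the set of adapted $(\vartheta_s)_{s\ge t}$ that are hedged on $\{t,\dots,T\}$ by a portfolio starting from $V_{t-1}=0$. Since $A=C_0$, it suffices to show by backward induction that $C_t$ is closed under a.s. convergence.

Fix $t$, and let $G$ be the set of pairs $(\vartheta,V_t)$ arising from such hedges. For adapted $\vartheta$ and $\mathcal F_t$-measurable $v$,
$$(\vartheta,v)\in G\iff -v\in K_t,\quad v-\vartheta_t\in K_t,\quad(\vartheta_s-v)_{s>t}\in C_{t+1},$$
where the last condition is void if $t=T$. So $G$ is closed, by the induction hypothesis. It is also stable under sums and under multiplication by nonnegative $\mathcal F_t$-measurable scalars.

*The cone $N=\{v:(0,v)\in G\}$ is a vector space.* Let $V$ hedge $0$ from time $t$, and let $s\ge t$. Then $V_{s-1}=(V_{s-1}-V_s)+V_s\in K_s$. The increments of $V$ before time $s$, followed by the trade $-V_{s-1}\in-K_s$ at time $s$, sum to zero. The hypothesis therefore gives $-V_{s-1}\in K_s$. Adding this vector to $V_s\in K_s$ and to $V_{s-1}-V_s\in K_s$ shows that $V_s-V_{s-1}$ and $-V_s$ lie in $K_s$. So $-V$ is also a portfolio hedging $0$.

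Now let $(\vartheta^n,v_n)\in G$ with $\vartheta^n\to\vartheta$ a.s. Let $\Pi$ be the orthogonal projection of $L^2(\mathcal F_t;\mathbb R^d)$ onto the closed subspace $N\cap L^2$. Put $c_n=1+|v_n|$ and replace $v_n$ by $v_n-c_n\Pi(v_n/c_n)$. The pair $(\vartheta^n,v_n)$ stays in $G$, and now $v_n/c_n\perp N\cap L^2$. Testing against $\mathbf 1_Bh/(1+|h|)$ for $B\in\mathcal F_t$ gives
$$v_n\cdot h=0\quad\text{a.s., for every }h\in N.\tag{3}$$

The sequence $(r_n,y_n)=(1,v_n)/(1+|v_n|)$ is bounded. It therefore converges to some $(r,y)$ along $\mathcal F_t$-measurable indices $\tau_1<\tau_2<\cdots$. (For a bounded scalar sequence $z_n$, take $\tau_0=0$ and $\tau_k=\min\{n>\tau_{k-1}:|z_n-\liminf_jz_j|\le1/k\}$. Do this for each coordinate in turn.) We have $r+|y|=1$ and
$$(r\vartheta,y)=\lim_k\sum_n\mathbf 1_{\{\tau_k=n\}}\,r_n\,(\vartheta^n,v_n)\in G .$$
Hence $h=\mathbf 1_{\{r=0\}}\,y\in N$, and (3) gives $0=y\cdot h=\mathbf 1_{\{r=0\}}$. So $r>0$ a.s. and $(\vartheta,y/r)\in G$, which means $\vartheta\in C_t$. ∎

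## References

[BC] B. Bouchard and J.-F. Chassagneux, Representation of continuous linear forms on the set of ladlag processes and the hedging of American claims under proportional costs, *Electron. J. Probab.* 14 (2009), 612–632.

[BT] B. Bouchard and E. Temam, On the hedging of American options in discrete time markets with proportional transaction costs, *Electron. J. Probab.* 10 (2005), 746–760. Comparisons refer to the version arXiv:math/0502189.

[CJ] P. Chalasani and S. Jha, Randomized stopping times and American option pricing with transaction costs, *Math. Finance* 11 (2001), 33–77.

[Co] R. Coelho, The Fundamental Theorem of Asset Pricing, formalized in Lean 4, arXiv:2606.28990 (2026).

[DDK] D. De Vallière, E. Denis and Yu. Kabanov, Hedging of American options under transaction costs, *Finance Stoch.* 13 (2009), 105–119.

[DS] F. Delbaen and W. Schachermayer, A general version of the fundamental theorem of asset pricing, *Math. Ann.* 300 (1994), 463–520.

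[F] M. Fukasawa, Fundamental theorem of discrete asset pricing, arXiv:2610.21442 (2026).

[Kr] D. M. Kreps, Arbitrage and equilibrium in economies with infinitely many commodities, *J. Math. Econom.* 8 (1981), 15–35.

[KSa] Yu. Kabanov and M. Safarian, *Markets with Transaction Costs: Mathematical Theory*, Springer, 2009.

[KSt] Yu. Kabanov and Ch. Stricker, A teachers' note on no-arbitrage criteria, *Séminaire de Probabilités XXXV*, Lecture Notes in Math. 1755 (2001), 149–152.

[Rk] D. B. Rokhlin, A proof of the Dalang–Morton–Willinger theorem, arXiv:0804.3308 (2008).

[Ro] L. C. G. Rogers, Equivalent martingale measures and no-arbitrage, *Stochastics Stochastics Rep.* 51 (1994), 41–49.

[RZ] A. Roux and T. Zastawniak, American and Bermudan options in currency markets under proportional transaction costs, arXiv:1108.1910.

[S] W. Schachermayer, A Hilbert space proof of the fundamental theorem of asset pricing in finite discrete time, *Insurance Math. Econom.* 11 (1992), 249–257; and The fundamental theorem of asset pricing under proportional transaction costs in finite discrete time, *Math. Finance* 14 (2004), 19–48.

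[Y] J.-A. Yan, Caractérisation d'une classe d'ensembles convexes de $L^1$ ou $H^1$, *Séminaire de Probabilités XIV*, Lecture Notes in Math. 784 (1980), 220–222.
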